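\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand\tc{\mathrm{TC}^0}
\newcommand\vtc{\mathit{VTC}^0}
\newcommand\io{\mathit{IOpen}}
\newcommand\bas{\mathit{BASIC}}
\newcommand\Div{\mathit{DIV}}
\newcommand\Top{\mathit{TOP}}
\newcommand\smin{\Sigma^b_0\text-\mathit{MIN}}
\newcommand\dcr{\Delta^b_1\text-\mathit{CR}}
\newcommand\lh[1]{\lVert#1\rVert}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\fl[1]{\lfloor#1\rfloor}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\sM{\mathfrak M}
\newcommand\ep{\varepsilon}
\newcommand\fii{\varphi}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\val{val}
\DeclareMathOperator\card{card}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

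\title{Sharply bounded minimization axiomatizes $\vtc$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek proved that $\vtc$, the theory of bounded arithmetic for the class~$\tc$, includes minimization for
sharply bounded formulas of Buss's language, and he suggested that the latter theory might be pathologically weak. We
prove that the two theories are the same, up to the $\mathit{RSUV}$ isomorphism. In fact, comprehension and counting
follow from the basic axioms, integer division, and finitely many instances of minimization. We also determine the
strength over $\vtc$ of the induction schemata above~$\io$: open induction with integer division gives $PV_1$, and
Wilmers's $IE_i$ gives~$T^i_2$. It follows that $S^i_2$ and $T^i_2$ can be axiomatized in Buss's original language by
induction for formulas with $i$ blocks of bounded quantifiers and an open matrix.
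\end{abstract}

\section{Introduction}

Weak arithmetics come in two kinds. Theories of the first kind fix a few arithmetical operations and restrict the
quantifiers allowed in induction. Examples are Shepherdson's $\io$~\cite{sheph}, Wilmers's $IE_i$~\cite{wilmers}, and
Buss's $S^i_2$ and $T^i_2$~\cite{buss}. Theories of the second kind are built around a complexity class, and their
axioms say outright that the relevant computations exist. For $\tc$, the class of integer multiplication and division,
these are the two-sorted theory $\vtc$ \cite{ngu-cook,cook-ngu} and its one-sorted version $\dcr$~\cite{joh-pol}. Both
postulate comprehension principles, which assemble a number from its bits.

From polynomial time upwards, the two approaches are known to meet. Below that level, theories of the first kind have
turned out to miss very simple facts. Takeuti~\cite{tak} showed that $S^0_2$ does not prove the existence of
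predecessors. Johannsen~\cite{joh} showed that it cannot divide by three, even in a language with subtraction and
$\fl{x/2^y}$. Boughattas and Ko\l odziejczyk \cite{bou-kol,kol} built models of $T^0_2$ in which powers of two have
odd divisors. On the other hand, adding $\fl{x/2^y}$ to the language of $T^0_2$ gives all of $PV_1$ at
once~\cite{ej:t02}.

Je\v r\'abek~\cite{ej:iopen} compared the two kinds of theories at the level of~$\tc$. He proved that $\vtc$ with an
axiom for iterated multiplication includes $\io$, and even the theory $\smin$ of minimization for sharply bounded
formulas in Buss's original language. He later eliminated the extra axiom~\cite{ej:imul}, which answered the first of
the two questions that close~\cite{ej:iopen}. The second one \cite[Problem~8.3]{ej:iopen} asks for an unconditional
proof that $\smin$ is weaker than~$T^1_2$. It rests on the expectation that $\smin$ is one more pathologically weak
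theory, whose models could be constructed by hand.

Our main result (Theorem~\ref{thm:main}) is the converse of Je\v r\'abek's theorem:
\emph{the models of $\smin$ are exactly the binary numbers of models of $\vtc$.}
Thus the least number principle for the lowest formula class in Buss's language is precisely the arithmetic of~$\tc$.
We need only two of its consequences. One is the division axiom, which holds in~$T^0_2$. The other says that certain
sets of bit positions have a largest element, and it follows from length induction for sharply bounded formulas with
$\fl{x/2^y}$. So each half of the axiomatization lies in one of the weak theories above. We do not separate $\smin$
from~$T^1_2$. Instead, our result shows that the expectation behind the problem is false, and that the problem is
equivalent to separating $\vtc$ from full bounded arithmetic (Corollary~\ref{cor:sep}).

Our second result (Theorem~\ref{thm:ind}) concerns the question from which \cite{ej:iopen} starts, namely how much
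induction in the language of ordered rings is available in~$\vtc$. It is remarked there that bounded existential
induction is unlikely to be provable, as it would put integer gcd in~$\tc$. We find the exact strength of these
schemata. Over $\vtc$, open induction in the language with $\fl{x/y}$ is equivalent to~$PV_1$, and $IE_i$ is
equivalent to~$T^i_2$. Together with the main theorem, this removes the sharply bounded quantifiers from the induction
axioms of $S^i_2$ and~$T^i_2$, with no change of language (Corollary~\ref{cor:buss}).

The proof of the main theorem treats a number with small digits in a large base as an array. This is an old device.
Robinson~\cite{rob} read binomial coefficients off the digits of a power. Division is used to compute powers by Beame,
Cook, and Hoover~\cite{bch}, and to evaluate polynomials by Bshouty (see~\cite{lb-z}). Mazzanti~\cite{mazz} and
Volkov~\cite{volkov} compute with such arrays to obtain substitution bases for the elementary functions and for $\tc$,
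respectively. To test all entries of an array at once, they use either exponentially long numbers or bitwise
conjunction. We have neither, and our induction can only inspect the bits of one fixed number.

Sections \ref{sec:digits} and~\ref{sec:arrays} show that this much induction yields sums and products of arrays, and
powers of polynomials. Section~\ref{sec:fact} supplies the missing entrywise test. A hypergeometric sum of binomial
coefficients approximates the array $1/k$ to exponential precision. Lagrange inversion, which is also central
in~\cite{ej:iopen}, turns it into the array~$1/k!$. Then we can interpolate, and raise all entries of an array to a
nonstandard power. It follows in Section~\ref{sec:main} that the $0$--$1$ arrays form a model of~$\vtc$. Finally, we
show that every number belongs to this model, by computing all its small residues with a single sum. That step uses
modulus-amplifying polynomials of the kind introduced by Toda~\cite{toda} (see also~\cite{bei-tar}).
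Section~\ref{sec:ind} treats the induction schemata.

\section{Preliminaries}\label{sec:prelim}

Buss's language is $L_B=\p{0,1,+,\cdot,\le,\#,\lh x,\fl{x/2}}$. We write $\lh x$ for the binary length of~$x$, and keep
$\abs x$ for the absolute value. A formula of $L_B$ is $\Sigma^b_0$ if each of its quantifiers is bounded by a term of
the form $\lh t$. As in \cite[\S7]{ej:iopen}, the base theory $\bas^+$ consists of Buss's axioms $\bas$ together with
\begin{gather*}
x(yz)=(xy)z,\qquad y\le x\to\exists z\,(y+z=x),\qquad u\le\lh x\to\exists y\,(\lh y=u),\\
z<x\mathbin\#y\to\lh z\le\lh x\lh y,\qquad\lh x\le x.
\end{gather*}
The theory $\smin$ adds the axioms $\fii(x)\to\exists y\,(\fii(y)\land\forall z<y\,\neg\fii(z))$ for
$\fii\in\Sigma^b_0$. All schemata in this paper allow parameters.

A model $M$ of $\bas^+$ is the nonnegative part of a discretely ordered ring. We call the elements of this ring
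\emph{integers}. The \emph{lengths} $\lh x$ form an initial segment $L\subseteq M$ closed under $+$ and~$\cdot$. For
$u=\lh y$, put $2^u=1\mathbin\#y$. The axioms give
\[2^0=1,\qquad2^1=2,\qquad2^{u+v}=2^u2^v,\qquad u<2^u,\qquad x<2^u\leftrightarrow\lh x\le u.\]
The axiom
\[\tag{$\Div$}\forall x>0\,\forall y\,\exists q\,\bigl(qx\le y<(q+1)x\bigr)\]
provides quotients and remainders. For $u,w\in L$, let $x[u,w]=\fl{x/2^u}\bmod2^w$. We call $x[u,1]$ the $u$th
\emph{bit} of~$x$, and $x[mi,m]$ its $i$th \emph{digit of width~$m$}.

\begin{Def}
The axiom $\Top$ states the following for each $S\subseteq\{0,1,2,3\}$. For all $x$ and all lengths $m,n,s,k,c$, the set
\begin{equation}\label{eq:top}
\{mi+t:i<n,\ t<s,\ t+ki\ge c,\ x[mi+t,2]\in S\}
\end{equation}
is empty or has a largest element.
\end{Def}

\begin{Lem}\label{lem:top}
$\smin$ proves $\Div$ and $\Top$.
\end{Lem}
\begin{proof}
For $\Div$, take the least $q$ such that $y<(q+1)x$. For $\Top$, put $w=mn+s+2$ and replace $x$ by $2^w+(x\bmod2^w)$.
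This does not change the set~\eqref{eq:top}. For $u\le w$, we have $y=\fl{x/2^u}$ if and only if $\lh y+u=\lh x$ and
\begin{equation}\label{eq:prefix}
y\,(1\mathbin\#x)\le x\,(1\mathbin\#y)<(y+1)(1\mathbin\#x).
\end{equation}
Let $\fii(y)$ be the conjunction of \eqref{eq:prefix}, the condition $y\bmod4\in S$ (written using $\fl{\cdot/2}$), and
\[\exists i<n\,\exists t<s\,(\lh y+mi+t=\lh x\land t+ki\ge c).\]
This is a $\Sigma^b_0$ formula, and its least solution corresponds to the largest element of~\eqref{eq:top}.
\end{proof}

For two-sorted theories we follow Cook and Nguyen~\cite{cook-ngu}. There is a sort of \emph{unary} numbers, and a sort
of bounded sets of unary numbers, which are also read as \emph{binary} numbers. A $\Sigma^B_0$ formula has only
bounded number quantifiers. A $\Sigma^B_i$ formula has $i$ alternating blocks of bounded set quantifiers, the first
existential, in front of a $\Sigma^B_0$ formula. The theory $V^0$ consists of open axioms for unary arithmetic,
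extensionality, axioms making $\lh X$ the least strict upper bound of~$X$, and bounded comprehension for $\Sigma^B_0$
formulas. The theory $\vtc$ adds an axiom stating that for all $X$ and~$n$, the sequence of the numbers
$\card\{j<i:j\in X\}$, $i\le n$, exists.

We use \emph{$\tc$ functions} and \emph{$\tc$ formulas} in the sense of the universal conservative extension of $\vtc$
from \cite[\S IX.3]{cook-ngu}. Comprehension and unary induction hold for $\tc$ formulas. By unfolding the definitions
of the function symbols, each $\tc$ formula is provably equivalent to one built from atomic formulas of~$V^0$ by
connectives, bounded number quantifiers, and counting quantifiers $\card\{j<t:\fii\}=i$.

For $i\ge1$, the theory $V^i$ is axiomatized over $V^0$ by $\Sigma^B_i$ induction on unary numbers. For $i\ge0$, the
theory $TV^i$ is axiomatized by $\Sigma^B_i$ induction on binary numbers. All these theories include~$\vtc$. The
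$\mathit{RSUV}$ isomorphism passes from a two-sorted model to its binary numbers. It identifies $V^i$ with $S^i_2$ and
$TV^i$ with $T^i_2$ for $i\ge1$. Up to extensions by definitions, it also identifies $TV^0$ with~$PV_1$, and $\vtc$
with~$\dcr$ \cite{cook-ngu,ngu-cook}.

\begin{Thm}[Je\v r\'abek \cite{ej:imul}, {\cite[Thm.~7.3]{ej:iopen}}]\label{thm:ej}
$\vtc$ proves $\Div$ for binary numbers, and the existence of iterated products obeying the usual recurrence. The
binary natural numbers of any model of $\vtc$ form a model of $\smin$.
\end{Thm}

We need three facts about unary primes in~$\vtc$. First, for every unary $n$ there is a unary $P$ with at least $n$
primes below it \cite[\S3]{ej:imul}. Second, Fermat's little theorem holds for unary primes. Third, let
$N=\prod_{p<P}p$, and let $c_p<p$ be the inverse of $N/p$ modulo~$p$. Then the Chinese remainder formula
\begin{equation}\label{eq:crt}
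x\equiv\sum_{p<P}c_p\,(x\bmod p)\,N/p\pmod N
\end{equation}
holds for all binary~$x$. Given Theorem~\ref{thm:ej}, the last two facts have their textbook proofs. These use only
unary induction for $\tc$ formulas and the invariance of products under permutations \cite[\S4]{ej:iopen}.

The expression $[\fii]$ is $1$ if $\fii$ holds, and $0$ otherwise.

\section{Sequences of digits}\label{sec:digits}

From here to Lemma~\ref{lem:onto}, $M$ is a fixed $\omega$-saturated model of $\bas^++\Div+\Top$. Indices, widths, and
exponents are lengths, and widths are positive. We have no induction on $L$ other than what we derive from~$\Top$.

\begin{Lem}\label{lem:digits}
Let $A,H\in M$ have digits $a(i),h(i)$ of width~$m$.
\begin{enumerate}
\item If $a(i)=h(i)$ for all~$i$, then $A=H$.
\item If $d\ge1$ and $h(u+jd)=h(u+(j+1)d)$ for all $j<n$, then $h(u)=h(u+nd)$.
\item If $x,y\in M$ and $x(a(i)+1)+y(h(i)+1)\le2^m$ for all~$i$, then $xA+yH$ has digits $xa(i)+yh(i)$.
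\item Let $H<2^{mn}$. Assume that for all $i<n$ and $l\le kn$, if $h(j)<2^l$ for all $j>i$, then $h(i)<2^{l+k}$. Then
$h(i)<2^{k(n-i)}$ for all $i<n$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): Suppose that $A<H$ have the same bits. The numbers $d_u=\fl{H/2^u}-\fl{A/2^u}$ satisfy $d_u=2d_{u+1}$. For
$u=\lh{H-A}$ we have $d_u\in\{0,1\}$, so $d_u=0$ and $d_{u-1}=0$. This contradicts $H-A\ge2^{u-1}$.

(ii): Fix $t<m$, and let $\beta_j$ be bit $t$ of $h(u+jd)$. These bits of~$H$ lie on an arithmetic progression. If
$\beta_0\ne\beta_n$, then $\Top$ gives a largest $j<n$ with $\beta_j\ne\beta_n$, which is absurd. Now use~(i).

(iii): For $i\ge1$ we have $A\bmod2^{mi}<(a(i-1)+1)2^{m(i-1)}$, and similarly for~$H$. Thus
$x(A\bmod2^{mi})+y(H\bmod2^{mi})$ is below $2^{mi}$, so it equals $(xA+yH)\bmod2^{mi}$. Subtract this identity for $i$
from the one for $i+1$.

(iv): Otherwise $H$ has a bit $1$ at a position $mi+t$ with $i<n$, $t<m$, and $t+ki\ge kn$. Take the largest such
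position. Then $h(j)<2^{k(n-i-1)}$ for all $j>i$, while $h(i)\ge2^{k(n-i)}$, contrary to the assumption.
\end{proof}

A single division solves a first-order linear recurrence.

\begin{Lem}\label{lem:horner}
Let $d,n\ge1$, $x<2^k$, and $m\ge(k+1)(n+1)$. Let $A<2^{mn}$ have digits $a(i)<2^k$ of width~$m$. Then there is
$H<2^{mn}$ whose digits of width $m$ satisfy
\[h(i)=a(i)+x\,h(i+d)<2^{(k+1)n}\]
for all~$i$, and $H\bmod2^{md}=A\bmod(2^{md}-x)$.
\end{Lem}
\begin{proof}
Write $A=Q(2^{md}-x)+R$ with $0\le R<2^{md}-x$, and put $H=2^{md}Q+R=A+xQ$. Since $x\le2^{md}-x$, we have
$H\le2A<2^{mn}$. If $h(i)$ are the digits of~$H$, those of $Q$ are $h(i+d)$. In the sum $A+xQ$, the carry into any digit
is at most~$x$, hence
\[h(i)\le a(i)+x\bigl(h(i+d)+1\bigr).\]
Lemma~\ref{lem:digits}~(iv), with $k+1$ in place of~$k$, gives $h(i)<2^{(k+1)n}$. The recurrence then follows from
Lemma~\ref{lem:digits}~(iii).
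\end{proof}

Fix a length $n_0\ge2$, and let $I=\{u\in L:u\le n_0^c\text{ for some }c\in\omega\}$. We call the elements of $I$
\emph{small}, and the other lengths \emph{large}. Large lengths exist by saturation. If $m$ is large and $c\ge1$ is
small, then $\fl{m/c}$ is large. Put $M_I=\{x\in M:\lh x\in I\}$, and let $Q_I$ be the ordered field generated
by~$M_I$.

A \emph{sequence} is any map $a\colon L\to M$ for which there are small $n,k$ such that $a(i)<2^k$ for all~$i$, and
$a(i)=0$ for $i\ge n$. It need not be definable. A \emph{code of $a$ of width~$m$} is a number whose digits of width $m$
are the $a(i)$. By Lemma~\ref{lem:digits}~(i), there is at most one. A sequence is \emph{coded} if it has a code of
large width.

\begin{Lem}\label{lem:width}
A sequence with codes of cofinally many widths in $I$ is coded. If $a$ is coded, there is a large $\mu$ such that $a$
has codes of all large widths $m\le\mu$.
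\end{Lem}
\begin{proof}
Using one code of $a$ as a parameter, we can express by a formula that $a$ has a code of width~$m$. Thus the first
claim follows by saturation. So does the second one, once we show that a coded sequence $a<2^k$ has codes of all small
widths $m>k$.

Apply Lemma~\ref{lem:horner} with $x=2^m$ and $d=1$ to a code of large width~$m^*$. We obtain $H$ with digits
$h(j)=a(j)+2^mh(j+1)\in M_I$. Fix a small $i$, and $t<m$. For $j\le i$, let $\beta_j$ be bit $m(i-j)+t$ of $h(j)$. This
is bit $(m^*-m)j+mi+t$ of~$H$. The recurrence gives $\beta_j=\beta_{j+1}$ for $j<i$, so $\beta_0=\beta_i$ by
Lemma~\ref{lem:digits}~(ii). In other words, bit $mi+t$ of $h(0)$ equals bit $t$ of~$a(i)$. Hence $h(0)$ is a code of
$a$ of width~$m$.
\end{proof}

Given finitely many coded sequences and a small $c\ge1$, we can therefore find a large $m$ such that all of them have
codes of widths $m$, $m+1$, and~$mc$. This yields the following closure properties of coded sequences, in which $c$ and
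$n$ are small and positive.
\begin{itemize}
\item Sums, and multiples by elements of~$M_I$, are coded by Lemma~\ref{lem:digits}~(iii).
\item The shift $a(i+c)$ and the truncation $a(i)[i<c]$ are coded by a quotient and a remainder.
\item Let $a^{(c)}$ have the value $a(i)$ at~$ci$, and $0$ elsewhere. A code of $a$ of width $mc$ is a code of $a^{(c)}$
of width~$m$.
\item Let $b$ vanish from $n$ on. Let $A$ be a code of $a$ of width~$mn$, and $B$ a code of $b$ of width~$m$. By
Lemma~\ref{lem:digits}~(iii), the digits of $AB$ of width $mn$ are $a(i)B$. So $AB$ is a code of width $m$ of the
\emph{tensor product} $in+j\mapsto a(i)b(j)$, where $j<n$.
\item The sequence $[i<n]$ is coded: use Lemma~\ref{lem:horner} with $A=2^{m(n-1)}$ and $x=d=1$, and then
Lemma~\ref{lem:digits}~(ii). Its code of width $m+1$ is a code of $2^i[i<n]$ of width~$m$.
\end{itemize}

An \emph{affine form} is $\ell(\vec\imath)=c_0+c_1i_1+\dots+c_di_d$, where $d$ is standard and the $c_t$ are integers
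with $\abs{c_t}$ small. Sequences are taken to be $0$ at negative arguments. A \emph{box} is a set $[0,n)^d$ with $n$
small, and we number its points by $\pi_n(\vec\imath)=i_1+ni_2+\dots+n^{d-1}i_d$.

\begin{Lem}\label{lem:affine}
If $a$ is coded, $\ell$ is an affine form, and $n\ge1$ is small, there is a coded sequence $b$ such that
$b(\pi_n(\vec\imath))=a(\ell(\vec\imath))$ on $[0,n)^d$.
\end{Lem}
\begin{proof}
First we transpose a matrix. Let $r,s$ be small with $e=rs-1\ge1$, and assume that $a$ vanishes from $e$ on. We claim
that $js+i\mapsto a(ir+j)$, where $i<s$ and $j<r$, is coded. Lemma~\ref{lem:horner} gives a coded $h$ with
$h(v)=a^{(s)}(v)+h(v+e)$. As $rs\equiv1\pmod e$, the residue class of each $v<e$ contains exactly one number $su$ with
$u<e$. Lemma~\ref{lem:digits}~(ii) gives $h(v)=h(su)$ and $h(su+e)=0$, hence $h(v)=a(u)$. For $u=ir+j$ we have $v=js+i$,
so the transpose is $h(v)[v<e]$.

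Next we delete columns. For any coded $a$ and small $1\le r'\le r$, the \emph{$(r,r')$-cut} $ir'+j\mapsto a(ir+j)$,
where $j<r'$, is coded. Indeed, choose $s\ge2$ so that $a$ vanishes from $(s-1)r$ on. Transpose, keep the first $r's$
entries, and transpose back.

Now choose a small $N$ such that $a$ vanishes from $N/2$ on and $\abs\ell<N/2$ on the box. Then
$a(\ell)=a(\ell\bmod N)$ on the box. Pick small positive $e_t\equiv c_t\pmod N$ with $e_{t+1}\ge ne_t$. A shifted
tensor product of a constant sequence with $a$ is a coded $a'$ such that $a'(u)=a((e_0+u)\bmod N)$ for all $u<ne_d$.
On the box we have $e_1i_1+\dots+e_ti_t<ne_t$ for each~$t$, and
\[a'(e_1i_1+\dots+e_di_d)=a(\ell(\vec\imath)).\]
The successive cuts $(e_d,ne_{d-1}),\dots,(e_2,ne_1),(e_1,1)$ move this entry to the position $\pi_n(\vec\imath)$.
\end{proof}

\section{Working with arrays}\label{sec:arrays}

\begin{Def}
An \emph{array} is a map $f\colon I^d\to Q_I$, with $d$ standard, such that on every box $[0,n)^d$,
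\[f(\vec\imath)=\frac{a^+(\pi_n(\vec\imath))-a^-(\pi_n(\vec\imath))}D\]
for some coded sequences $a^+,a^-$ and some positive $D\in M_I$. Arrays are taken to be $0$ when an argument is
negative.
\end{Def}

\begin{Lem}\label{lem:arrays}\
\begin{enumerate}
\item Constants from $Q_I$, coded sequences, and $2^i$ are arrays. Arrays are closed under entrywise $+$, $-$, $\cdot$,
and under substitution of affine forms for the arguments.
\item If $f$ is an array, then each of the conditions $f\ge0$, $f<0$, $f=0$, $f\ne0$ that has a solution in $[0,n)^d$
has a first and a last solution there, in the order given by~$\pi_n$.
\item For every array $f(i,\vec\jmath)$ there is a unique array $F$ with $F(0,\vec\jmath)=0$ and
$F(i+1,\vec\jmath)=F(i,\vec\jmath)+f(i,\vec\jmath)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): Sums and differences are clear. The entrywise product of two coded sequences is the diagonal of their tensor
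product, so it is coded by Lemma~\ref{lem:affine}. Suppose that we substitute forms $\ell_1,\dots,\ell_d$. On a given
box they are all below some small~$n'$. Lemma~\ref{lem:affine} for the form $\pi_{n'}(\ell_1,\dots,\ell_d)$ gives the
correct value wherever all $\ell_t\ge0$. We multiply it by the indicators $[\ell_t\ge0]$, which the same lemma
produces from a constant sequence. This argument also shows that a map is an array if it has the required form on one
box and vanishes outside that box.

(ii): Let $a^+,a^-<2^k$. Then $f<0$ if and only if bit $k$ of the corresponding entry of the coded sequence
$a^++(2^{k+1}-1)a^-$ is~$1$. So $\Top$ gives the last solutions of $f<0$ and $f\ge0$. For first solutions, substitute
$n-1-i_t$ for~$i_t$. For the other two conditions, use~$-f^2$.

(iii): On a box $[0,n)^d$, take $i$ as the most significant coordinate. Lemma~\ref{lem:horner}, with $x=1$ and step
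$n^{d-1}$, gives an array $h$ with $h(i,\vec\jmath)=f(i,\vec\jmath)+h(i+1,\vec\jmath)$ on the box. Put
$F(i,\vec\jmath)=h(0,\vec\jmath)-h(i,\vec\jmath)$ there. Two solutions have no first point of difference, so by~(ii)
they agree. In particular, the solutions for different boxes fit together.
\end{proof}

We write $F(n,\vec\jmath)=\sum_{i<n}f(i,\vec\jmath)$. From now on, \emph{induction} means taking a first or last
counterexample by Lemma~\ref{lem:arrays}~(ii). It applies to any statement which says that finitely many equations and
inequalities between arrays hold for all values of the remaining arguments in a box. These arguments may be further
restricted by affine inequalities, since we can multiply by their indicators.

Induction proves the usual rules for sums: linearity, monotonicity, telescoping, splitting or reversing the range, and
exchanging two summations. A unary array $p$ can be regarded as a formal power series $P=\sum_jp(j)X^j$, and we write
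$[X^j]P=p(j)$. The rules for sums show that such series form a commutative ring. Since $j=\sum_{i<j}1$ is an array, the
ring is closed under formal differentiation, which obeys the Leibniz rule.

\begin{Lem}\label{lem:powers}
For every series $P$ there is a unique array $[X^j]P^e$ in the arguments $e,j$ such that $P^0=1$ and
$P^{e+1}=P\cdot P^e$.
\end{Lem}
\begin{proof}
Uniqueness holds by induction, so it suffices to treat $e,j<n$, and we may assume that $p$ vanishes from $n$ on.
Suppose first that $p$ is a coded sequence, with $p<2^k$. Put $N=(n+1)^2$ and $K=N+n+1$. Choose a large $m$ such that
$p$ has a code $x$ of width $m$ and a code $x'$ of width~$mK$.

We claim that if $y$ is a code of width $m$ of a sequence $q$ vanishing from $N$ on, then $xy$ is a code of width $m$
of the convolution $v\mapsto\sum_{i\le v}p(i)q(v-i)$. By Lemma~\ref{lem:horner} with multiplier $1$ and step $K-1$,
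reducing a code of width $m$ modulo $2^{m(K-1)}-1$ gives a code of the sums of its digits over the residue classes
modulo $K-1$. Now $x'$ is a code of $p^{(K)}$, so it reduces to~$x$. The number $x'y$ is a code of the tensor product
$iK+j\mapsto p(i)q(j)$. As $iK+j\equiv i+j$, and $i+j<K-1$ at all nonzero entries, $x'y$ reduces to a code of the
convolution. But it also reduces to $xy$, because $xy<2^{m(K-1)}-1$. This proves the claim.

We have $x<2^{mn}$ and $mN\ge(mn+1)(n+1)$. So Lemma~\ref{lem:horner} gives $H<2^{mNn}$ whose digits $y_i$ of width $mN$
satisfy $y_{n-1}=1$, and $y_i=xy_{i+1}$ for $i<n-1$. Consider the digits of $H$ of width~$m$. If those inside $y_{i+1}$
are below $2^l$ with $l$ small, then by the claim those inside $y_i$ are below $2^{l+k+n}$.
Lemma~\ref{lem:digits}~(iv) shows that all of them are below $2^{(k+n)Nn}$. Hence $H$ is a code of a sequence. By the
claim again, $y_{n-1-e}$ lists the coefficients of~$P^e$.

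In particular, we have the arrays $\binom ej=[X^j](1+X)^e$, and $D^e$ for $D\in M_I$. The array $(-1)^j$ is obtained
from $a^{(2)}$ for a constant sequence~$a$. In the general case, write $P=(P_+-P_-)/D$ with $P_\pm$ coded, and put
\[P^e=\frac{D^{n-e}}{D^n}\sum_{j\le e}(-1)^j\binom ejP_+^{e-j}P_-^j.\]
The recurrence follows from Pascal's rule.
\end{proof}

The laws of exponents and $(P^e)'=eP^{e-1}P'$ follow by induction. So does the estimate
\begin{equation}\label{eq:major}
\abs{p(j)}\le C\text{ for all }j\le n\quad\Longrightarrow\quad\abs{[X^j]P^e}\le((n+1)C)^e\text{ for all }j\le n.
\end{equation}
Taking $P$ constant defines $x^e$ for $x\in Q_I$. By construction, it is an integer if $x$ is.

Being an integer is not an inequality between arrays, so we need a second form of induction. Let $\dist(y)$ denote the
distance from $y\in Q_I$ to the nearest integer.

\begin{Lem}\label{lem:near}
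Let $f$ be a unary array, and let $n,k,t$ be small. Assume that $\dist f(0)\le2^{-t}$, and that
$\dist f(i+1)\le2^k\dist f(i)+2^{-t}$ for all $i<n$. Then $\dist f(n)\le2^{(k+3)(n+1)-t}$.
\end{Lem}
\begin{proof}
Write $f(n-i)=(a^+(i)-a^-(i))/D$ for $i\le n$, where $a^\pm<2^l$. Put $s=l+t+k$, and
$a=\fl{2^s/D}\,(a^++(2^s-1)a^-)$. Then $a$ is coded, and $\dist(f(n-i)-a(i)/2^s)\le2^{-t-k}$. So the numbers
$\delta_i=\dist(a(i)/2^s)$ satisfy
\[\delta_n\le2^{1-t},\qquad\delta_i\le2^k\delta_{i+1}+3\cdot2^{-t}.\]
Put $e_i=t-2-(k+3)(n-i)$. Call $i\le n$ \emph{good} if the bits $s-e_i,\dots,s-1$ of $a(i)$ are all equal; this is
automatic when $e_i\le1$. If $i$ is good, then $\delta_i\le2^{-e_i}$. If $\delta_i<2^{-e_i}$, then $i$ is good. Hence
$n$ is good, and $i$ is good whenever $i+1$ is.

By Lemma~\ref{lem:digits}~(ii), $i$ fails to be good just if $a(i)[\tau,2]\in\{1,2\}$ for some $\tau<s-1$ such that
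$\tau+(k+3)i\ge s-t+2+(k+3)n$. If there were such an~$i$, then $\Top$ applied to a code of $a$ would give a largest
one, which is impossible. So $0$ is good, and $\dist f(n)\le2^{-e_0}+2^{-t}$.
\end{proof}

Applying the lemma to partial sums, we obtain
\begin{equation}\label{eq:nearsum}
\dist f(i)\le2^{-t}\text{ for all }i<n\quad\Longrightarrow\quad\dist\sum_{i<n}f(i)\le2^{3(n+1)-t}.
\end{equation}
If $y\in Q_I$ and $\dist y\le2^{-t}$ for all small~$t$, then $y$ is an integer. Thus \emph{sums of integer-valued arrays
are integers}. For example, $y-z$ divides $y^e-z^e$ for integers $y,z\in Q_I$.

The next lemma recognizes a map as an array when we only know it approximately, and modulo~$1$.

\begin{Lem}\label{lem:collect}
Let $n\ge1$ and $k$ be small, and let $a\colon[0,n)\to M$ be any map with values below~$2^k$. Assume that for every
small $m\ge1$ there is an array $y$ such that
\[\dist\bigl(y(i)-a(i)2^{m(i-n)}\bigr)\le2^{-m(n+1)}\qquad(i<n).\]
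Then $a$, extended by zeros, is an array. In particular, this holds if for every small $t$ there is an array $f$ with
$\abs{f-a}\le2^{-t}$ on $[0,n)$.
\end{Lem}
\begin{proof}
Adding $2^{m(i-n)}$ to $y(i)$, we may replace $a$ by $a+1$, so that $1\le a(i)\le2^k$. By Lemma~\ref{lem:width}, it
suffices to find a code of $a$ of any given small width $m\ge3n+k+6$. Put $Y=\sum_{j<n}y(j)$, and fix $i<n$.

Modulo~$1$, the number $2^{m(n-i-1)}y(j)$ is within $2^{-2m}$ of $a(j)2^{m(j-i-1)}$. The latter is an integer for $j>i$,
and it is at most $2^{k-2m}$ for $j<i$. So all entries of the array $2^{m(n-i-1)}y(j)-a(i)2^{-m}[j=i]$, where $j<n$, are
within $2^{k+1-2m}$ of integers. By~\eqref{eq:nearsum},
\[\dist\bigl(2^{m(n-i-1)}Y-a(i)2^{-m}\bigr)\le2^{-m-2}.\]
That is, $2^{mn}Y$ is within $2^{mi}/4$ of $a(i)2^{mi}$ modulo $2^{m(i+1)}$. The case $i=0$ shows that $2^{mn}Y$ is
within $1/4$ of an integer. Let $A$ be this integer reduced modulo~$2^{mn}$. Since $1\le a(i)\le2^k$, we get
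\[A\bmod2^{m(i+1)}=(a(i)+\eta_i)2^{mi},\qquad\abs{\eta_i}\le\tfrac12,\]
for all $i<n$. Subtracting consecutive identities shows that $\abs{A[mi,m]-a(i)}\le\frac12+2^{k+1-m}<1$. Hence
$A[mi,m]=a(i)$.
\end{proof}

\section{Reciprocals and factorials}\label{sec:fact}

So far we can apply only polynomials of standard degree to the entries of an array. Interpolation will remove this
restriction, but it needs the arrays $1/k$ and~$1/k!$. The difficulty is that an array has a common denominator on each
box, and we do not yet know that $1,\dots,n$ have a common multiple.

Induction on $e$ gives $(j+1)\binom e{j+1}=(e-j)\binom ej$, as well as $\binom ee=1$, and $\binom ej=0$ for $j>e$.
Together with Pascal's rule, this implies that the array $b(k)=4^{-k}\binom{2k}k$ satisfies
\begin{equation}\label{eq:b}
b(0)=1,\qquad(k+1)\,b(k+1)=(k+\tfrac12)\,b(k).
\end{equation}
Thus $0<b(k)\le1$. For a unary array~$f$, the differences $\nabla^jf(k)=\sum_{i\le j}(-1)^i\binom jif(k+i)$ form an
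array in $j$ and~$k$, and $\nabla^{j+1}f(k)=\nabla^jf(k)-\nabla^jf(k+1)$.

\begin{Lem}\label{lem:diff}
Let $\alpha,\gamma\in Q_I$ with $\gamma>0$. If $(k+\gamma)f(k+1)=(k+\alpha)f(k)$ for all~$k$, then
\[\nabla^jf(k+1)=\frac{k+\alpha}{k+j+\gamma}\nabla^jf(k),\qquad
\nabla^{j+1}f(k)=\frac{j+\gamma-\alpha}{k+j+\gamma}\nabla^jf(k).\]
\end{Lem}
\begin{proof}
For given $j$ and~$k$, the two identities are equivalent. Their instances at $(j,k)$ and $(j,k+1)$ imply the first one
at $(j+1,k)$. Clear denominators, and use induction on $j$ in a range $j+k<n$.
\end{proof}

\begin{Lem}\label{lem:recip}
For all small $n,t$, there is an array $r$ such that $r(1)=1$, and $1\le i\,r(i)\le1+2^{-t}$ for $1\le i\le n$.
\end{Lem}
\begin{proof}
Put $w(k,j)=b(k)\,b(j)\,\nabla^jb(k)$. Over the reals, Gauss's evaluation of ${}_2F_1(\frac12,\frac12;k+1;1)$ says that
$\sum_jw(k,j)=1/(\pi k)$. We prove a finite version by telescoping, in the manner of Wilf and Zeilberger~\cite{wz}.

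By \eqref{eq:b} and Lemma~\ref{lem:diff} with $\alpha=\frac12$ and $\gamma=1$,
\[(k+1)w(k+1,j)=\frac{(k+\frac12)^2}{k+j+1}w(k,j),\qquad(j+1)w(k,j+1)=\frac{(j+\frac12)^2}{k+j+1}w(k,j).\]
It follows that
\[(k+1)w(k+1,j)-k\,w(k,j)=\frac{\frac14-kj}{k+j+1}w(k,j)=(j+1)w(k,j+1)-j\,w(k,j).\]
Let $N\ge1$ be small, and $W(k)=\sum_{j<N}w(k,j)$. Summing over $j<N$, we obtain
\begin{equation}\label{eq:wz}
(k+1)W(k+1)-k\,W(k)=N\,w(k,N).
\end{equation}
By Lemma~\ref{lem:diff}, passing from $\nabla^jb(k)$ to $\nabla^{j+1}b(k)$ multiplies by a positive factor, which is at
most $\frac12$ when $j\le k$. Hence $w>0$, and $w(k,N)\le2^{-N}$ for $k\ge N$. Now \eqref{eq:wz} gives
\[N\,W(N)\ge W(1)\ge w(1,0)=\tfrac14,\qquad0\le iN\,W(iN)-N\,W(N)\le nN^22^{-N}\]
for $1\le i\le n$. Thus the array $r(i)=W(iN)/W(N)$ satisfies $0\le i\,r(i)-1\le4nN^22^{-N}$. If $N=4u$, this bound is
at most $2^{n+6-2u}$, so we may take $u=n+t+3$.
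\end{proof}

\begin{Lem}\label{lem:fact}
The map $1/k$, with value $0$ at~$0$, is an array. There are mutually reciprocal positive arrays $k!$ and $1/k!$ such
that $0!=1$ and $(k+1)!=(k+1)\,k!$.
\end{Lem}
\begin{proof}
Fix a small $n\ge1$. We start from the instance $1/k!=[X^k](X/\log(1+X))^{k+1}$ of the Lagrange inversion formula, and
prove an approximate version of it. Let $\ep=2^{-t}$ with $t$ small, and take $r$ from Lemma~\ref{lem:recip} for $n+1$
and~$t$. The constants implicit in $O(\cdot)$ are elements of $M_I$ that depend only on~$n$. Put
\[\Lambda=\sum_{i=1}^{n+1}(-1)^{i-1}r(i)X^i,\qquad V=\Lambda/X,\qquad U=\sum_{e\le n}(1-V)^e,\qquad
c(k)=[X^k]U^{k+1}.\]
We compute modulo $X^{n+1}$. Since $r(1)=1$, we have $UV\equiv1$ and $c(0)=1$. Also $(1+X)\Lambda'\equiv1+R$, where the
coefficients of $R$ are at most $\ep$ in absolute value. By~\eqref{eq:major}, the coefficients of $U^{k+1}$ are $O(1)$
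for $k\le n$.

Differentiating $UV\equiv1$ gives $XU'\equiv-U^2XV'$. As $\Lambda'=V+XV'$, for $1\le k\le n$ we get
\[U^{k+1}\Lambda'\equiv U^k-U^{k-1}XU'=U^k-\tfrac1kX(U^k)'.\]
On the right-hand side, the coefficient of $X^k$ is~$0$, and that of $X^{k-1}$ is $c(k-1)/k$. Multiply by $1+X$, and
compare the coefficients of~$X^k$. The result is
\[c(k-1)=k\,c(k)+O(\ep).\]
If $t$ is sufficiently high in~$I$, induction gives $c(k)\ge(2n)^{-k}$ for $k\le n$. So the array $y(k)=c(k)/c(n)$
satisfies, for $1\le k\le n$,
\begin{equation}\label{eq:y}
y(n)=1,\qquad y(k-1)=k\,y(k)+O(\ep),
\end{equation}
and it is positive and $O(1)$ on $[0,n]$.

Lemma~\ref{lem:near}, applied to $y(n-i)$, shows that $\dist y(k)=O(\ep)$. Let $E(k)$ be the integer nearest to $y(k)$.
If $y'$ is obtained from a higher~$t$, then \eqref{eq:y} and induction give $y-y'=O(\ep)$. Hence for all sufficiently
high~$t$, the map $E$ does not depend on~$t$, and it satisfies
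\[E(n)=1,\qquad E(k-1)=k\,E(k).\]
By Lemma~\ref{lem:collect}, $E$ is an array. It is positive on $[0,n]$ by induction.

Fix $1\le k\le n$, and consider the array $i\mapsto E(k-1-i)/k$ for $i<k$. It starts with the integer $E(k)$, and each
entry is the previous one times an integer between $1$ and~$n$. By Lemma~\ref{lem:near}, used for all small~$t$, the
last entry $E(0)/k$ is an integer. So $k\mapsto E(0)/k$ is an integer-valued map on $[1,n]$, and the arrays $E(0)r(k)$
approximate it arbitrarily well. By Lemma~\ref{lem:collect} it is an array. As $n$ was arbitrary, $1/k$ is an array.

The array $\phi(k)=E(k)/E(0)$ satisfies $\phi(0)=1$ and $k\phi(k)=\phi(k-1)$ on $[1,n]$. By induction it does not
depend on~$n$, and we put $k!=1/\phi(k)$. It remains to show that $k!$ is an array. Let $f(k)=1/(k+1)$.
Lemma~\ref{lem:diff} with $\alpha=1$ and $\gamma=2$ gives $\phi(j)\phi(k)\nabla^jf(k)=\phi(k+j+1)$ by induction on~$j$.
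Thus
\[j!=\frac{\phi(n-j)\,\nabla^jf(n-j)}{\phi(n+1)}\qquad(j\le n).\qedhere\]
\end{proof}

\begin{Thm}\label{thm:entry}
Let $f$ be an array.
\begin{enumerate}
\item $f(\vec\imath)^e$ is an array in $\vec\imath$ and~$e$.
\item If $f$ is integer-valued, and $\abs f$ has a small bound on each box, then $[f(\vec\imath)=0]$ is an array.
\end{enumerate}
\end{Thm}
\begin{proof}
By Lemma~\ref{lem:fact}, we have the series $\mathrm{Exp}=\sum_kX^k/k!$ and
$\mathrm{Log}=\sum_{k\ge1}(-1)^{k-1}X^k/k$. The identity $(\mathrm{Exp}^i)'=i\,\mathrm{Exp}^i$ and induction on $j$
give $i^j=j!\,[X^j]\mathrm{Exp}^i$. So $i^j$ is an array in both arguments.

Put $\sigma(j,e)=[X^j]\mathrm{Log}^e/e!$, which is $0$ for $e>j$. From
$(1+X)(\mathrm{Log}^e)'=e\,\mathrm{Log}^{e-1}$ we obtain
\[(j+1)\sigma(j+1,e)+j\,\sigma(j,e)=\sigma(j,e-1).\]
Thus the polynomials $C_j=\sum_{e\le j}\sigma(j,e)X^e$ satisfy $C_0=1$ and $(j+1)C_{j+1}=(X-j)C_j$. Evaluation of
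polynomials is a ring homomorphism by the rules for sums, so $C_j(i)=\binom ij$ for small~$i$ by induction on~$j$.

It suffices to prove (i) and (ii) on a box, and using $\pi_n$, we may assume that $f$ is unary. Induction on $i$ gives
Newton's formula $f(k+i)=\sum_{j\le i}(-1)^j\binom ij\nabla^jf(k)$. Therefore the polynomial
$P=\sum_{j<n}(-1)^j\nabla^jf(0)\,C_j$ satisfies $P(i)=f(i)$ for $i<n$. This proves~(i), because
\[f(i)^e=\sum_{j<n^2}\bigl([X^j]P^e\bigr)\,i^j\qquad(i,e<n).\]
For (ii), let $N$ be a small bound on $f^2$ in the box. Then
\[[f(i)=0]=\binom{N-f(i)^2}N=\sum_{e\le N}\sigma(N,e)\bigl(N-f(i)^2\bigr)^e,\]
which is an array by~(i).
\end{proof}

\section{Comprehension and counting}\label{sec:main}

Let $\sM_I$ be the two-sorted structure whose unary numbers are the elements of~$I$, and whose sets are the bounded
$X\subseteq I$ such that $[i\in X]$ is an array. The function $\lh X$ is well defined by Lemma~\ref{lem:arrays}~(ii).

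\begin{Lem}\label{lem:model}
$\sM_I\vDash\vtc$. For every $\Sigma^B_0$ formula $\fii(\vec\imath)$ with parameters, $[\fii(\vec\imath)]$ is an array.
\end{Lem}
\begin{proof}
We prove the second claim by external induction on~$\fii$. Number terms $t,s$ are polynomials in $\vec\imath$ with
small coefficients, so $[t=s]$ is an array by Theorem~\ref{thm:entry}~(ii). On a given box, and for a sufficiently high
small~$N$, we have
\begin{gather*}
[t\le s]=\sum_{j<N}[t+j=s],\qquad[t\in X]=\sum_{j<N}[t=j][j\in X],\\
[\exists j\le t\,\fii]=1-\Bigl[\sum_{j<N}[j\le t][\fii]=0\Bigr].
\end{gather*}
The last sum is an integer between $0$ and~$N$, so Theorem~\ref{thm:entry}~(ii) applies to it. Connectives are
expressed by polynomials. This proves the claim, and with it the comprehension axioms. The basic axioms are clear.

For counting, $F(i)=\sum_{j<i}[j\in X]$ is an array with values in $[0,i]\cap M$ that obeys the required recurrence. The
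sequence $\p{F(i):i\le n}$ is represented by the set $Y=\{\p{i,x}:i\le n,\ x<F(i)\}$, where $\p{i,x}$ is the Cantor
pairing function. This set belongs to $\sM_I$, as
\[[z\in Y]=\sum_{i,x,j\le n}[z=\p{i,x}]\,[x+j+1=F(i)].\qedhere\]
\end{proof}

For a set $X$ of $\sM_I$, put $\val X=\sum_{i<\lh X}[i\in X]2^i\in M_I$.

\begin{Lem}\label{lem:val}
The $i$th bit of $\val X$ is $[i\in X]$. The map $\val$ embeds the binary natural numbers of $\sM_I$ in $M_I$ as an
ordered semiring, and it preserves iterated sums, powers, and remainders. If $F(\vec\imath)$ is a $\tc$ function of
$\sM_I$ with parameters, whose arguments are unary and whose values are binary, then $\val F(\vec\imath)$ is an array.
\end{Lem}
\begin{proof}
In the sum defining $\val X$, the terms before the $i$th add up to less than~$2^i$, and the terms after it add up to
$2^{i+1}$ times an integer. This gives the first claim, so $\val$ is injective. For the last claim, comprehension in
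$\sM_I$ collects the bits of $F$ on a box in a set~$Z$. There $\val F(\vec\imath)=\sum_j[\p{\vec\imath,j}\in Z]2^j$,
which is an array by Lemma~\ref{lem:model}.

If $C$ is the set of carries in the addition $X+Y$, then $0\notin C$ and
\[[i\in X]+[i\in Y]+[i\in C]=[i\in X+Y]+2[i+1\in C].\]
Multiplying by $2^i$ and summing, we see that $\val$ preserves~$+$, and therefore~$\le$. By induction, it preserves
iterated sums, and it sends the binary form of each $u\in I$ to~$u$. A shift by $i$ places multiplies $\val$ by~$2^i$,
and $\vtc$ proves $XY=\sum_{i\in Y}2^iX$. Hence $\val$ preserves products, and by induction, powers. It preserves
remainders because they exist in $\sM_I$ by Theorem~\ref{thm:ej}, and are unique in~$M$.
\end{proof}

The bits of an arbitrary $x\in M_I$ lie too close together for the methods of Section~\ref{sec:digits}. We reach $x$
through its residues instead. For a small prime~$p$, $r<p$, and a small $\mu\ge1$, put
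\[F_{p,r}(x)=\bigl(1-(x-r)^{(p-1)\mu}\bigr)^\mu.\]
If $p\mid x-r$, then $p^\mu$ divides $(x-r)^{(p-1)\mu}$. Otherwise $x-r$ is congruent modulo $p$ to some $0<s<p$.
Fermat's little theorem in $\sM_I$ and Lemma~\ref{lem:val} give $s^{p-1}\equiv1\pmod p$, so $p$ divides
$1-(x-r)^{(p-1)\mu}$. Here we use that powers preserve congruences, as noted after~\eqref{eq:nearsum}. Thus for all
$x\in M_I$,
\begin{equation}\label{eq:amplify}
F_{p,r}(x)\equiv[x\bmod p=r]\pmod{p^\mu}.
\end{equation}

\begin{Lem}\label{lem:onto}
The map $\val$ is onto~$M_I$.
\end{Lem}
\begin{proof}
We identify the binary numbers of $\sM_I$ with their images. Let $x\in M_I$. Choose a small $P>2$ such that the product
$N$ of the primes below~$P$, computed in~$\sM_I$, is at least $2^{\lh x}$. Put $n=P^2$. Call $u<n$ \emph{relevant} if
$u=pP+r$ with $p$ prime and $r<p$. Let $a(u)=[x\bmod p=r]$ for relevant~$u$, and $a(u)=0$ otherwise.

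We show that $a$ is an array by Lemma~\ref{lem:collect}. Given a small $m\ge1$, put $\mu=m(n+1)$, and
\[\theta(u)=\fl{p^\mu\,2^{m(u-n)}}/p^\mu\]
for relevant~$u$, with $\theta(u)=0$ otherwise. Since $N^\mu\theta(u)$ is an integer-valued $\tc$ function of~$\sM_I$,
$\theta$ is an array. By Theorem~\ref{thm:entry}~(i), $F_{p,r}(x)$ is an array in $p$ and~$r$; note that the exponent
$(p-1)\mu$ is an affine form. So $y(u)=\theta(u)F_{p,r}(x)$ is an array. By~\eqref{eq:amplify}, $y(u)-\theta(u)a(u)$ is
an integer. Hence
\[\dist\bigl(y(u)-a(u)2^{m(u-n)}\bigr)\le2^{-\mu},\]
as required.

It follows that the residues $r_p=x\bmod p$, for primes $p<P$, form a sequence in~$\sM_I$. With $c_p$ as
in~\eqref{eq:crt}, the number $x'=\sum_pc_pr_pN/p$ belongs to the image of~$\val$. The sum $\sum_pc_p(x-r_p)/p$ is an
integer, being a sum of an integer-valued array. Therefore $x\sum_pc_pN/p\equiv x'\pmod N$. By \eqref{eq:crt} for the
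number~$1$, we have $\sum_pc_pN/p\equiv1\pmod N$. So $x=x'\bmod N$, which is in the image of~$\val$.
\end{proof}

\begin{Thm}\label{thm:main}
The following are equivalent for an $L_B$-structure~$M$.
\begin{enumerate}
\item $M\vDash\smin$.
\item $M\vDash\bas^++\Div+\Top$.
\item $M$ is isomorphic to the binary natural numbers of a model of~$\vtc$.
\end{enumerate}
Thus $\smin$ is finitely axiomatized by \textup{(ii)}, it is $\mathit{RSUV}$-isomorphic to~$\vtc$, and $\dcr$ is an
extension of it by definitions.
\end{Thm}
\begin{proof}
Theorem~\ref{thm:ej} gives (iii)${}\to{}$(i), and Lemma~\ref{lem:top} gives (i)${}\to{}$(ii).

Assume (ii). Let $\sM$ have the lengths of $M$ as its unary numbers, and the sets $B_x=\{u:x[u,1]=1\}$, for $x\in M$, as
its sets. We claim that $\sM\vDash\vtc$, and that $x\mapsto B_x$ is an isomorphism of $M$ with the binary numbers
of~$\sM$. These are first-order properties of~$M$, so we may assume that $M$ is $\omega$-saturated.

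By Lemmas \ref{lem:val} and~\ref{lem:onto}, the sets of $\sM_I$ are exactly the $B_x$ with $x\in M_I$. As $n_0$ varies,
the structures $\sM_I$ form a chain with union~$\sM$. Each $I$ is an initial segment, so $\Sigma^B_0$ formulas are
absolute along the chain. The comprehension and counting axioms assert the existence of a set with a $\Sigma^B_0$
property, hence they pass to the union, and $\sM\vDash\vtc$. The definitions of binary $+$, $\cdot$, and $\le$ are
$\Sigma^B_1$, so they also persist upwards. By Lemma~\ref{lem:val}, they agree with the operations of~$M$. The remaining
symbols $\lh x$, $\#$, and $\fl{x/2}$ are determined directly by the bits.
\end{proof}

\section{Application to induction schemata}\label{sec:ind}

Let $L_{\mathit{div}}$ be the language of ordered rings with a symbol for $\fl{x/y}$, where $\fl{x/0}=0$, and let
$\io(\mathit{div})$ be induction for its open formulas. A formula is $E_i$ if it consists of $i$ alternating blocks of
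bounded quantifiers, the first existential, followed by an open formula. Wilmers's $IE_i$ is induction for $E_i$
formulas of the language of ordered rings. Over $\vtc$, these schemata refer to binary numbers.

Fix a model of $\vtc$ and a unary number~$n$, and let $\vec x$ be a tuple of binary variables ranging over $[0,2^n)$.
Call a function of $\vec x$ \emph{explicit} if on this range it is given by an $L_{\mathit{div}}$-term with parameters
from the model. In this section, sequences are meant in the usual sense of~$\vtc$.

\begin{Lem}\label{lem:layer}
Let $y\ge0$ be explicit, let $P$ be unary, and let $g(p,r)$ be a sequence of binary natural numbers indexed by the
primes $p<P$ and by $r<p$. Then $G=\sum_{p<P}g(p,y\bmod p)$ is explicit.
\end{Lem}
\begin{proof}
Let $N=\prod_{p<P}p$. Choose $S$ above the sum of all $g(p,r)$, and a unary $\mu\ge1$ such that $2^\mu>PS$. Put
\[\theta(p,r)=\lceil p^\mu g(p,r)/S\rceil/p^\mu,\qquad\Phi(z)=\sum_{p,r}N^\mu\theta(p,r)\,F_{p,r}(z).\]
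The function $\Phi$ is built from integers by ring operations, powers, and iterated sums, so it preserves congruences.
Choose $K$ such that $y<K$ and $\abs{\Phi(y)}<K$ for all $\vec x$ in the range. Since $\Phi(3K)\equiv\Phi(y)$ modulo
$3K-y$, we have
\[\Phi(y)=\bigl((\Phi(3K)+K)\bmod(3K-y)\bigr)-K.\]
Thus $\Phi(y)$ is explicit, with parameters $K$ and $\Phi(3K)$.

The congruence \eqref{eq:amplify} holds in $\vtc$ by the same proof as before. It shows that $\Phi(y)/N^\mu$ differs by
an integer from $\Theta=\sum_p\theta(p,y\bmod p)$. As $G\le S\Theta<G+1$ and $G<S$, we conclude that
$G=\fl{S\Phi(y)/N^\mu}\bmod S$.
\end{proof}

\begin{Lem}\label{lem:open}
On the range $\vec x<2^n$, every $\tc$ formula $\fii(\vec x)$ with parameters is equivalent to an open
$L_{\mathit{div}}$-formula with parameters. Hence both $\fii$ and $\neg\fii$ are equivalent there to $E_1$ formulas of
the language of ordered rings, with parameters.
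\end{Lem}
\begin{proof}
Call a $\tc$ formula $R(\vec x;\vec\imath)$, with $\vec\imath$ unary, \emph{tame} if
$\sum_{\vec\imath<s}w(\vec\imath)[R(\vec x;\vec\imath)]$ is explicit for every unary $s$ and every sequence $w$ of
binary natural numbers. Formulas not involving $\vec x$ are tame.

Let $R_1,R_2$ be tame. Suppose that for $\vec\jmath<s$, the truth value of $R(\vec x;\vec\jmath)$ is a $\tc$ function of
$\vec\jmath$ and of
\[\sigma(\vec x;\vec\jmath)=\sum_{t=1,2}\ \sum_{\vec\imath<s'}e_t(\vec\imath,\vec\jmath)\,[R_t(\vec x;\vec\imath)],\]
where $e_1,e_2$ are sequences of unary numbers. Choose distinct unary primes $q(\vec\jmath)$ above the sum of all these
numbers. By Chinese remaindering, there are $w_t(\vec\imath)$ congruent to $e_t(\vec\imath,\vec\jmath)$ modulo
$q(\vec\jmath)$ for all~$\vec\jmath<s$. Then $y=\sum_{t,\vec\imath}w_t(\vec\imath)[R_t]$ is explicit, and
$y\bmod q(\vec\jmath)=\sigma(\vec x;\vec\jmath)$. By Lemma~\ref{lem:layer}, every sum
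$\sum_{\vec\jmath<s}w(\vec\jmath)[R(\vec x;\vec\jmath)]$ is explicit.

Connectives, substitution of number terms not involving~$\vec x$, bounded number quantifiers, and counting quantifiers
are all instances of this construction, so they preserve tameness. Consequently, if some sets depending on $\vec x$ have
tame membership relations and a fixed bound, then every $\tc$ formula applied to them is tame. (Their lengths can be
expressed by bounded quantifiers.)

For each coordinate $x$ of~$\vec x$, the set $\{\p{p,r}:p<P\text{ prime},\ x\bmod p=r\}$ has a tame membership relation
by Lemma~\ref{lem:layer}. If $P$ is sufficiently high, \eqref{eq:crt} expresses $x$ as a $\tc$ function of this set.
Thus $\fii$ is tame, which means that $[\fii(\vec x)]$ is explicit. To obtain an $E_1$ formula, quantify over the values
of the quotients occurring in the term. They are bounded by a parameter.
\end{proof}

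\begin{Thm}\label{thm:ind}
$\vtc+\io(\mathit{div})=TV^0$, and $\vtc+IE_i=TV^i$ for all $i\ge1$.
\end{Thm}
\begin{proof}
Open $L_{\mathit{div}}$-formulas are $\tc$ formulas, and $TV^0$ proves binary induction for all polynomial-time
predicates \cite[\S VIII.3]{cook-ngu}. Every $E_i$ formula is $\Sigma^B_i$ over~$\vtc$. This gives the inclusions from
left to right.

Conversely, let $\fii(x)\in\Sigma^B_i$ with $i\ge0$. It suffices to prove induction for $\fii$ below an arbitrary~$a$.
Choose $n$ such that $a$ and all the quantified sets are below~$2^n$ when $x<a$. Replace the bounds on the set
quantifiers by~$2^n$, moving the original bounds into the $\Sigma^B_0$ matrix. Apply Lemma~\ref{lem:open} to the matrix.
If $i=0$, we obtain an open $L_{\mathit{div}}$-formula $\psi$ equivalent to $\fii$ below~$a$. If $i\ge1$, we use the
existential or the universal form of the matrix, according to the last quantifier block, and obtain an $E_i$
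formula~$\psi$. In either case, apply induction to $x\ge a\lor\psi(x)$.
\end{proof}

So the inclusion of $\io$ in $\vtc$ cannot be extended to open formulas with division, unless $\vtc$ is as strong
as~$PV_1$. In Buss's language, Theorem~\ref{thm:main} allows us to drop the base theory~$\vtc$. Recall that
$\mathit{PIND}$ is the schema $\fii(0)\land\forall x\,(\fii(\fl{x/2})\to\fii(x))\to\forall x\,\fii(x)$.

\begin{Cor}\label{cor:buss}
Let $i\ge1$. Over $\bas^+$, induction for $E_i$ formulas of $L_B$ axiomatizes~$T^i_2$, and $\mathit{PIND}$ for these
formulas axiomatizes~$S^i_2$.
\end{Cor}
\begin{proof}
Since $E_i\subseteq\Sigma^b_i$, the schemata are provable in $T^i_2$ and $S^i_2$, respectively.

Conversely, either schema proves $\Div$, using the formula $\exists q\le y\,(qx\le y<(q+1)x)$ in the variable~$y$.
Either one also proves induction on lengths for $E_1$ formulas. By the proof of Lemma~\ref{lem:top}, the
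set~\eqref{eq:top} is $E_1$-definable. Induction on $v$ for the statement that this set has an element $\ge v$
yields~$\Top$. Thus by Theorem~\ref{thm:main}, any model of either theory consists of the binary numbers of a model
of~$\vtc$.

In the first case, this model satisfies $TV^i$ by Theorem~\ref{thm:ind}. In the second case, let
$\fii(u)\in\Sigma^B_i$ with $u$ unary. As in the proof of Theorem~\ref{thm:ind}, $\fii(\lh x)$ is equivalent below any
given $a$ to an $E_i$ formula $\psi(x)$. Then $\mathit{PIND}$ for $x\ge a\lor\psi(x)$ gives induction for~$\fii$. So the
model satisfies~$V^i$.
\end{proof}

\section{Conclusion}

Sharply bounded formulas of $L_B$ define very few sets, and this is what allowed Je\v r\'abek to prove their least
number principle in~$\vtc$. We have seen that the principle nevertheless recovers all of~$\vtc$. In particular, the
results on iterated products~\cite{ej:imul} and on elementary analytic functions~\cite{ej:anal} hold in every model of
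$\smin$. For \cite[Problem~8.3]{ej:iopen}, the consequence is as follows.

\begin{Cor}\label{cor:sep}
$\smin$ is strictly weaker than $T^1_2$ if and only if $\vtc$ is strictly weaker than $\bigcup_iV^i$.
\end{Cor}
\begin{proof}
By Theorem~\ref{thm:main}, $\smin=T^1_2$ if and only if $\vtc=TV^1$. The latter implies $TV^0=V^1$, and then
$TV^0=\bigcup_iV^i$ by the collapse theorem of Buss~\cite{buss:coll} and Zambella~\cite{zamb}.
\end{proof}

The other theory for which \cite{ej:iopen} notes a lack of independence results is $T^0_2+S^0_2$. It can do induction
along the bits of a number, but it does not obviously find the highest bit with a given property. The difference matters
in Lemma~\ref{lem:powers}, where a digit depends on several digits of the preceding row.

\begin{Que}
Does $T^0_2+S^0_2$ prove $\Top$? Does $\Top$ follow from $\bas^+$ and open induction in $L_B$ expanded with subtraction
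and division?
\end{Que}

By Theorems \ref{thm:main} and~\ref{thm:ind}, positive answers would identify the first theory with~$\vtc$, and the
second one with~$PV_1$.

\end{document}
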